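\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\pb}{{}^pb}
\newcommand{\pmk}{{}^pm}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\sft}{\mathsf t}
\newcommand{\bbZ}{\mathbb Z}

\title{The subregular $p$-cells in all Kac--Moody types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 20F55, 18M30.}
\keywords{$p$-cells, $p$-canonical basis, subregular cell, submaximal cell, Temperley--Lieb categories.}

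\begin{document}

\begin{abstract}
For every generalised Cartan matrix and every prime $p$, we classify the left, right and two-sided $p$-cells in the subregular cell, together with their orders. We also show that the submaximal cell in types $E_6$, $E_7$ and $E_8$ is a single $p$-cell for every $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(a_{st})_{s,t\in S}$ be an indecomposable generalised Cartan matrix with Weyl group $W$. The flag variety of the associated Kac--Moody group contains a Schubert variety for each $w\in W$. In characteristic zero, its intersection cohomology is recorded by the Kazhdan--Lusztig (KL) basis element $b_w$ of the Hecke algebra, introduced in \cite{KL}.

For coefficients of characteristic $p$, one uses the parity sheaves of \cite{JMW} instead, and obtains the $p$-canonical basis element $\pb_w$; see \cite{JW}. This basis depends on the Cartan matrix and not only on $W$. Computing it requires the ranks of intersection forms modulo $p$, and few infinite families have been worked out.

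\subsection{Cells: What is known?}

The left, right and two-sided $p$-cells describe the thick ideals of the Hecke category in characteristic $p$. Jensen \cite{J1} developed their basic theory and proved that they are the KL cells in finite type $A$. He also proved \emph{Property A} for finite Weyl groups: distinct right $p$-cells in one two-sided $p$-cell are incomparable \cite{J2}. Examples of small rank are given in \cite{EJ}.

The first nontrivial KL cell is the subregular cell $J_1$, formed by the elements $w\neq\id$ with only one reduced expression \cite{Lu}. If $W$ is finite, the last one is the submaximal cell $w_0J_1$. Miemietz, Roth and Tubbenhauer \cite{MRT} found how both cells break into two-sided $p$-cells in types $A$, $B$, $C$, $D$. By computer, they also treated $J_1$ in the finite exceptional types, and $w_0J_1$ in types $G_2$ and $F_4$. In all these cases $J_1$ consists of at most two $p$-cells. The submaximal cell in types $E_6$, $E_7$, $E_8$ was left open.

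\subsection{Contribution of this article}

We solve the subregular problem with no hypothesis on the Cartan matrix, and we supply the missing submaximal cases.

Let $\Gamma_p$ be the directed graph on $S$ with an arrow $s\to t$ whenever $s\neq t$ and $p\nmid a_{st}$. We read elements of $J_1$ as walks on $S$. Definition~\ref{def:core} singles out the \emph{right closed} walks, by an elementary condition on the number of factors in their zigzag suffixes $YY^*YY^*\cdots$. Here $Y^*$ is the reverse of $Y$. A \emph{core} is a right closed walk whose reverse is right closed too.

\textbf{Main result.} \emph{For every prime $p$, the cell $J_1$ is a union of two-sided $p$-cells, and the following hold.}
\begin{enumerate}
\item \emph{Two elements of $J_1$ lie in the same right $p$-cell if and only if they have the same longest right closed prefix.}
\item \emph{The two-sided $p$-cells in $J_1$ are indexed by the strongly connected components of $\Gamma_p$ and by the cores $c\in J_1\setminus S$, taken up to an explicit involution $c\mapsto c^\dagger$. An element of $J_1$ lies above such a core $c$ if and only if its reduced expression contains $c$ or $c^\dagger$ as a consecutive subword.}
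\item \emph{In types $E_6$, $E_7$, $E_8$, we have $\pb_w=b_w$ for all $w\in w_0J_1$, and $w_0J_1$ is a two-sided $p$-cell.}
\end{enumerate}
These statements are contained in Theorems~\ref{thm:cells} and~\ref{thm:submax}. Theorem~\ref{thm:criteria} then decides exactly when $J_1$ is one $p$-cell, when it contains finitely many, and when it has Property A.

Two phenomena have no counterpart in finite type. In affine type $\widetilde C_n$, the subregular cell can break into infinitely many $2$-cells. Moreover, Property A holds in $J_1$ for all symmetrisable Cartan matrices, but fails for a non-symmetrisable matrix of rank three.

Along the way we obtain $\pb_w$ for $w\in J_1$ modulo the higher cells. We do not compute the terms outside $J_1$. Already in type $\widetilde A_2$ those terms are the subject of the billiards conjecture \cite{LW}.

\subsection{The proof in outline}

The first step moves the problem to the multicoloured Temperley--Lieb category of Elias and Libedinsky \cite{EL}, who used this category to decide when $\pb_w=b_w$ in a universal Coxeter group. For a single edge, the category is governed by tilting characters for $\mathrm{SL}_2$; see \cite{Do,BLS,STWZ}.

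In characteristic zero, one can now cut a walk into its dihedral segments and treat them separately, as in \cite{EL,Xu}. This fails in characteristic $p$, because a long walk $Y$ can behave like a single new edge. The second step shows that the interaction between the segments is described by another multicoloured Temperley--Lieb category, in which all circles vanish. Iterating gives a multiplication rule in the spirit of Dyer's formula \cite{Dy}.

The third step extracts the cells. We show that a right closed prefix survives every multiplication on the right, and that the first occurrence of a core always ends a right closed prefix. The submaximal result is independent of all this and uses star operations, as in \cite{MRT}.

\subsection{Structure of this article}

Section~2 contains the reduction to diagrams and the case of one edge. Section~3 deals with the subregular cell and Section~4 with the submaximal cell. Section~5 spells out the answer in finite and affine types.

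\section{Background}

\subsection{The $p$-canonical basis and $p$-cells}

Fix an algebraically closed field $\Bbbk$ of characteristic $p$, and a realisation with $\alpha_t(\alpha_s^\vee)=a_{st}$ satisfying Demazure surjectivity. For $s\ne t$, the order $m_{st}$ of $st$ is $2,3,4,6,\infty$ according as $a_{st}a_{ts}$ is $0,1,2,3$ or larger.

The diagrammatic Hecke category $\cH$ of \cite{EW} is Krull--Schmidt and categorifies the Hecke algebra $\mathrm H$. Up to shift, its indecomposable objects are the $B_w$ for $w\in W$, and $\pb_w$ is the character of $B_w$. Write $L(w)$ and $R(w)$ for the descent sets. By \cite[Section 4]{JW},
\[
\pb_w=b_w+\sum_{y<w}\pmk_{y,w}\,b_y,\qquad \pmk_{y,w}\in\bbZ_{\geq0}[v^{\pm1}],
\]
and $\pmk_{y,w}\neq0$ implies $L(w)\subseteq L(y)$ and $R(w)\subseteq R(y)$. In particular, $\pb_wb_s=(v+v^{-1})\pb_w$ for $s\in R(w)$.

As in \cite{MRT}, we write $u\leq_R^pw$ if $\pb_w$ occurs in $\pb_u\pb_z$ for some $z$. The preorders $\leq_L^p$ and $\leq_J^p$ are defined by left and two-sided multiplication. Their equivalence classes are the $p$-cells. Inversion exchanges left and right.

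\subsection{Tools from Temperley--Lieb categories}

\begin{conv}[Words]
Let $\Gamma$ be a graph without loops, possibly with multiple edges. Each edge gives two opposite \emph{arrows} $x$ and $x^*$. A \emph{word} $w$ is a walk in $\Gamma$, written from left to right. We write $|w|$ for its number of arrows, $w^*$ for its reverse, and $w^-$ for $w$ without its last arrow. The empty word at a vertex $s$ is $1_s$. Factors of words are always consecutive. For a word $Y$, put
\[
Y^{(k)}=YY^*YY^*\cdots\qquad(k\text{ factors}).
\]
A \emph{turn} is a factor $xx^*$ with $x$ an arrow. The \emph{segments} of $w$ are its maximal nonempty factors of the form $x^{(n)}$. Consecutive segments lie on different edges.
\end{conv}

Choose a scalar $d(x)\in\Bbbk$ for each arrow. A morphism between two words is a linear combination of Temperley--Lieb diagrams in which through strands join equal arrows, while cups and caps join opposite arrows. The circle $1_s\to xx^*\to1_s$ has value $d(x)$. Let $\cT=\cT(\Gamma,d)$ be the additive Karoubi envelope, with concatenation as product.

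The coefficient of the identity diagram is an algebra map $\epsilon\colon\End(w)\to\Bbbk$. A primitive idempotent with $\epsilon=1$ defines a summand $T(w)$ of $w$. The $T(w)$ are the distinct indecomposable objects, and all other summands of $w$ belong to shorter words \cite[Section 2.2]{EL}. Multiple edges cause no difficulty here, since diagrams lift to the universal cover of $\Gamma$. Rotation gives $T(w)^*\cong T(w^*)$.

We write $\sft_w=[T(w)]$, and define $\leq_R,\leq_L,\leq_J$ on words by means of this basis. Since $\epsilon$ is the residue map of the local ring $\End(T(y))$, the multiplicity of $T(y)$ in an object $M$ is the rank of
\begin{equation}\label{eq:form}
\Hom(M,y)\times\Hom(y,M)\to\Bbbk,\qquad(f,g)\mapsto\epsilon(fg).
\end{equation}

\subsubsection{The subregular quotient}

\begin{conv}[The subregular cell]\label{conv:J1}
To the Cartan matrix we attach the complete graph on $S$, with $d(s\to t)=a_{st}$. A word $w$ gives the expression $\underline w$ listing the vertices that it visits. In this way $J_1$ is the set of words whose segments on each edge $\{s,t\}$ have at most $m_{st}-2$ arrows. The simple reflection $s$ is the word $1_s$.
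\end{conv}

Let $I$ be the span of the $b_z$ with $z\notin J_1\cup\{\id\}$. It is a two-sided ideal, because $J_1$ is a KL cell \cite{Lu} lying below every element other than $\id$. We write $b_{\underline w}$ for the product of the $b_s$ along $\underline w$.

\begin{lemma}\label{lem:transfer}
The ideal $I$ is spanned by the $\pb_z$ with $z\notin J_1\cup\{\id\}$. The linear map $[w]\mapsto b_{\underline w}+I$ sends $\sft_w$ to $\pb_w+I$ if $w\in J_1$, and to $0$ otherwise. Hence $J_1$ is a union of two-sided $p$-cells, and its three $p$-cell preorders are the restrictions of those of $\cT$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the thick two-sided ideal of $\cH$ generated by the objects $B_{w_{st}}$, where $w_{st}$ is the longest element of a finite group $\langle s,t\rangle$ with $s\neq t$. Descent sets give $\pb_{w_{st}}=b_{w_{st}}\in I$. By positivity, all objects of $\mathcal I$ have character in $I$. Conversely, any $z\notin J_1\cup\{\id\}$ has a reduced expression containing one for some $w_{st}$, so $B_z\in\mathcal I$. The first claim follows by unitriangularity.

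Let $\widetilde\cH$ be the Hecke category of the universal Coxeter group on $S$, for the same realisation. Its presentation is that of $\cH$ without the $2m_{st}$-valent vertices. By Soergel's Hom formula, the degree zero morphisms between the two reduced expressions of $w_{st}$ form a line. So these vertices factor through $B_{w_{st}}$, and the functor $\widetilde\cH\to\cH/\mathcal I$ is full.

A full functor between Krull--Schmidt categories sends each indecomposable object to an indecomposable object or to zero, and keeps the surviving ones non-isomorphic. For $w\in J_1$, the object $B_w$ occurs in the Bott--Samelson object of $\underline w$ and in no shorter one. It is therefore the image of the indecomposable object of $\widetilde\cH$ indexed by $\underline w$. Together with the unit, this accounts for all indecomposable objects of $\cH/\mathcal I$, so the other words give zero.

The main theorem of \cite[Section 3]{EL} identifies $\Hom_\cT(w,y)$ with the degree zero morphisms in $\widetilde\cH$ between the Bott--Samelson objects of $\underline w$ and $\underline y$, compatibly with composition. This proves the second claim.

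Finally, right multiplication by an arrow $s\to t$ corresponds to right multiplication by $b_t$, and similarly on the left. These multiplications generate the preorders. In both categories, a chain that leaves $J_1$ cannot return to it.
\end{proof}

\subsubsection{One edge}

Define two-coloured quantum numbers by $[0]_x=0$, $[1]_x=1$ and $[n+1]_x=d(x)[n]_{x^*}-[n-1]_x$. Let $\ell(x)\leq\infty$ be the least $n\geq2$ with $[n]_x=0$. The \emph{Steinberg numbers} of $x$ are
\[
\St(x)=\{\ell(x)p^r-1\mid r\geq0\},
\]
and this set is empty if $\ell(x)=\infty$. Each Steinberg number is more than twice the preceding one. Also, $1\in\St(x)$ if and only if $d(x)=0$.

Rescaling cups and caps multiplies $d(x)$ and $d(x^*)$ by inverse scalars. We can thus make them equal, unless exactly one is zero. In that case $[2k+1]_x=\pm1$ and $[2k]_x=\pm k\,d(x)$, so $\{\ell(x),\ell(x^*)\}=\{2,2p\}$. In every case, $\St(x)$ and $\St(x^*)$ differ at most in the element $1$.

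We identify $[x^{(n)}]$ with $(q+q^{-1})^n$, and put $\chi_N=(q^N-q^{-N})/(q-q^{-1})$. Given $\ell$, let $p_0=1$ and $p_i=\ell p^{i-1}$ for $i\geq1$. For $N=\sum_{i\leq r}n_ip_i$ with $0\leq n_i<p_{i+1}/p_i$ and $n_r\neq0$, put
\[
\tau^\ell_N=\chi_{n_rp_r}\prod_{i<r,\ n_i\neq0}(q^{n_ip_i}+q^{-n_ip_i}).
\]
This is the sum of the $\chi_j$ over the set of numbers $j=n_rp_r\pm\dots\pm n_0p_0$. For $\ell=\infty$ it is $\chi_N$.

\begin{lemma}\label{lem:char}
We have $\sft_{x^{(n)}}=\tau^{\ell(x)}_{n+1}$.
\end{lemma}

\begin{proof}
For $d(x)=d(x^*)$, this is Donkin's formula for tilting characters of quantum $\mathrm{SL}_2$; see \cite{Do,STWZ}. We also need its version in characteristic zero, with $\ell=L$. There the indecomposable characters are $\chi_N$ for $N<L$ or $L\mid N$, and $\chi_{aL+b}+\chi_{aL-b}$ for $a\geq1$ and $0<b<L$. Call these the $L$-characters.

It remains to treat $\{d(x),d(x^*)\}=\{0,1\}$. Put $N=n+1$. Idempotents lift over a complete discrete valuation ring. So an indecomposable character over the residue field is a sum of indecomposable characters over the fraction field. We apply this twice.
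\begin{itemize}
\item The parameters $\{0,\xi\}$ over $\Bbbk[[\xi]]$ show that $\tau^2_N$ is a sum of characters $\sft_{x^{(j)}}$, one of which is $\sft_{x^{(n)}}$.
\item Let $\zeta$ have order $L=2p^i$ with $i\geq1$. The parameters $\{2+\zeta+\zeta^{-1},1\}$ over $\bbZ_p[\zeta]$ show that every $\sft_{x^{(j)}}$ is a sum of $L$-characters.
\end{itemize}
The $L$-characters are linearly independent, so $\sft_{x^{(n)}}$ is a subsum of the expansion of $\tau_N^2$ into $L$-characters. For each $L=2p^i\leq N$, its set of indices is therefore stable under changing the signs of all digits in places below $L$.

If $N$ is even or $N\equiv1\pmod{2p}$, these sign changes have one orbit, and $\sft_{x^{(n)}}=\tau^2_N=\tau^{2p}_N$. Otherwise there are two orbits, given by $\tau^2_N=\tau^{2p}_N+\tau^{2p}_{N-2}$, and we must decide whether $\chi_{N-2}$ occurs in $\sft_{x^{(n)}}$.

It occurs $n-1$ times in $(q+q^{-1})^n$. The form \eqref{eq:form} for $T(x^{(n-2)})$ in $x^{(n)}$ is given by a tridiagonal matrix of size $n-1$ with determinant $[n]_x$. So the second orbit is present exactly when $[n]_x=0$. As $n$ is even and $2p\nmid n$, this means $d(x)=0$, as required.
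\end{proof}

Define integers $\mu_\ell(k,j)\geq0$ by
\[
(q+q^{-1})\,\tau^\ell_k=\tau^\ell_{k+1}+\sum_{0\leq j<k}\mu_\ell(k,j)\,\tau^\ell_{j+1}.
\]
They vanish unless $j\equiv k\pmod 2$. We call $x^{(n)}$ \emph{Steinberg} if $n\in\St(x)$, and \emph{collapsible} if $n/2\in\St(x)$.

\begin{lemma}\label{lem:edge}
Let $n\geq1$ and $C=x^{(n)}$. Let $P,P_1,\dots,P_a$ be collapsible words beginning with $x$.
\begin{enumerate}
\item The space $\Hom(1,T(C))$ is zero unless $C$ is collapsible. In that case it is a line, and we fix a generator $\eta_C$.
\item We have $n\in\St(x)$ if and only if $\mu_{\ell(x)}(k,j)=0$ whenever $j<n<k$.
\item The map $\eta_P\otimes T(C)$ is split injective if and only if $|P|\leq2n$.
\item The map $\eta_P$ factors through $\eta_{P_1}\otimes\dots\otimes\eta_{P_a}$ if and only if $|P_i|\leq|P|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension of $\Hom(1,M)$ is the coefficient of $\chi_1$ in $[M]$, since this holds for words. Moreover, $\chi_1$ occurs in $\tau_N^\ell$ exactly when $N=2p_r-1$ for some $r$. This proves (a).

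The $\tau^\ell_N$ with $N\geq p_r$ are divisible by $\chi_{p_r}$. By comparison of degrees, they span the ideal generated by $\chi_{p_r}$. This gives ``only if'' in (b) and (c).

Let $\sigma$ be the largest element of $\St(x)\cup\{0\}$ with $\sigma\leq n$. The coevaluation $1\to T(C)T(C)^*$ becomes split injective after tensoring on the right with $T(C)$. As $\End(T(C))$ is local, so does one of its components. By (a), this component has target $T(x^{(2\sigma')})$ with $\sigma'\in\St(x)\cup\{0\}$. The previous paragraph gives $\sigma\leq2\sigma'\leq2n$, so $\sigma'=\sigma$.

In particular, ``if'' in (c) holds when $|P|=2n$. It follows for larger $n$, since the property passes to summands of right multiples. We also obtain $C\leq_Rx^{(2\sigma)}\leq_Rx^{(\sigma)}$ in the category of this edge, which gives ``if'' in (b).

For (d), suppose that $|P_i|\leq|P|$ for all $i$. By (c), the map $\eta_{P_1}\otimes\dots\otimes\eta_{P_a}\otimes T(P)$ has a retraction, and inserting $\eta_P$ gives the factorisation. Conversely, tensor a factorisation with $T(x^{(|P|/2)})$. Then each $\eta_{P_i}$ becomes split injective, and (c) applies.
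\end{proof}

\section{The subregular cell in arbitrary type}

Until Theorem~\ref{thm:cells}, the pair $(\Gamma,d)$ is arbitrary. This is needed for the inductions.

\begin{definition}[Atoms and cores]\label{def:core}
The following notions are defined together, by induction on length.
\begin{enumerate}
\item Every arrow is an \emph{atom}. A word $Y$ with $|Y|\geq2$ is an atom if it is a core and is not of the form $Z^{(k)}$ with $Z$ an atom and $k\geq2$. Such an atom is called \emph{long}, and we put $\ell(Y)=2$ and $\St(Y)=\{2p^r-1\mid r\geq0\}$.
\item A \emph{terminal run} of $w$ is a factorisation $w=uY^{(k)}$, where $Y$ is an atom, $k\geq1$, and $u$ does not end with $Y^*$. It is \emph{good} if $k\in\St(Y)$.
\item A word $w$ is \emph{right closed} if all its terminal runs are good, and \emph{left closed} if $w^*$ is right closed. A \emph{core} is a word that is both.
\end{enumerate}
\end{definition}

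A run with $Y$ long and $k=1$ is always good, so the definition is not circular. Empty words are cores, and the reverse of an atom is an atom. The only terminal run whose atom is an arrow is the last segment.

A word with at least two segments is \emph{right sharp} if its last segment is Steinberg. It is \emph{sharp} if its reverse is right sharp as well.

\begin{conv}[The derived word]\label{conv:derived}
We use an alphabet with involution, which has three kinds of letters:
\begin{itemize}
\item a \emph{gap letter} $g(x,y)$ for composable arrows with $y\neq x^*$, where $g(x,y)^*=g(y^*,x^*)$;
\item two letters $\lambda(x,\sigma)$ and $\lambda(x,\sigma)^*$ for each arrow $x$ and each $\sigma\in\St(x)$ with $\sigma\geq2$;
\item a letter $\alpha(A)$ for each non-collapsible $A=x^{(n)}$ with $n\geq2$, where $\alpha(A)^*=\alpha(A^*)$.
\end{itemize}
For $A=x^{(n)}$, let $o(A)$ be the product of the $\lambda(x,\sigma)$ with $\sigma\leq n$, in increasing order. Put $\iota(A)=o(A)\,\alpha(A)\,o(A^*)^*$, omitting $\alpha(A)$ when it is undefined. If $w$ has segments $A_1,\dots,A_k$ with $k\geq2$, put
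\[
\partial w=o(A_1^*)^*\,g_1\,\iota(A_2)\,g_2\cdots\iota(A_{k-1})\,g_{k-1}\,o(A_k).
\]
Here $g_i$ is the gap letter of the last arrow of $A_i$ and the first arrow of $A_{i+1}$.

We view words in this alphabet as walks in the graph with vertex set $\bbZ/2$ and arrows $(z,i)\colon i\to i+1$, where $(z,i)^*=(z^*,i+1)$. The starting vertex does not matter. On this graph we take $d=0$, so $\ell=2$ for all its atoms.
\end{conv}

Note that $\partial(w^*)=(\partial w)^*$. A segment $A$ is determined by $\iota(A)$ and its first and last arrows. Hence $w$ is determined by $\partial w$, $A_1$ and $A_k$. A turn of $\partial w$ can occur only at the midpoint of an interior collapsible segment.

The \emph{complexity} of a word is the pair consisting of its number of turns and its length, ordered lexicographically. It is smaller for $\partial w$ than for $w$. Indeed, the number of turns drops unless all segments are arrows or collapsible of length two. In that case $\partial w$ consists of $k-1<|w|$ gap letters.

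\begin{lemma}\label{lem:dictionary}
Let $w$ have at least two segments.
\begin{enumerate}
\item The word $w$ is right closed if and only if it is right sharp and $\partial w$ is right closed. It is an atom if and only if it is sharp and $\partial w$ is an atom.
\item Let $w$ be right sharp. Its terminal runs $uY^{(k)}$ with $Y$ long and $k\geq2$ correspond bijectively to the terminal runs $u'Z^{(k)}$ of $\partial w$ with $k\geq2$. Here $Z=\partial Y$, and $\partial(uY^{(j)})=u'Z^{(j)}$ for $1\leq j\leq k$.
\item If $Y$ is an atom and $k\in\St(Y)$, then $Y^{(k)}$ is a core, unless it is a single arrow $x$ with $d(x)=0\neq d(x^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make three observations, for $w$ right sharp and $Y$ sharp.

First, $\partial(Y^{(k)})=(\partial Y)^{(k)}$. Indeed, at each junction a Steinberg segment $H$ gives the collapsible segment $HH^*$, and $\iota(HH^*)=o(H)o(H)^*$.

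Second, $Y$ is a suffix of $w$ if and only if $\partial Y$ is a suffix of $\partial w$. The gap letters and the words $\iota$ determine the interior segments. A final Steinberg segment $H$ is determined by its first arrow and $o(H)$. If $H$ is the first segment of $Y$, the letters $o(H^*)^*$ are present exactly when the corresponding segment of $w$ has length at least $|H|$.

Third, if $\partial w$ ends with $Z^*Z$ for a nonempty $Z$, then $Z$ is the derived word of a sharp proper suffix of $w$. This suffix starts at the midpoint of the collapsible segment containing the central turn of $Z^*Z$.

We now use induction on $|w|$. The observations and (a) for shorter words give (b). If $w$ is right sharp, the terminal runs of $w$ and $\partial w$ not covered by (b) are all good. This proves the first half of (a). For sharp $w$, the observations also show that $w=Y^{(k)}$ for an atom $Y$ and $k\geq2$ exactly when $\partial w$ has this form. This proves the second half.

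For an arrow $Y=x$, part (c) holds because $\St(x)$ and $\St(x^*)$ differ at most in $1$. For long $Y$, it follows from (a) and the first observation, by induction on complexity.
\end{proof}

\subsection{The $p$-Kazhdan--Lusztig elements}

For a word $w$ with segments $A_1,\dots,A_k$, put $\pi_w=\sft_{A_1}\cdots\sft_{A_k}$. These classes form a basis, unitriangular with respect to the $\sft_w$. The next lemma is the key step.

\begin{lemma}\label{lem:reduction}
Let $k\geq2$. Let $\mathcal Y$ be the set of words with at least two segments, the first being $A_1$ and the last $A_k$. There are integers $\gamma_y$ such that
\[
\sft_w=\sum_{y\in\mathcal Y}\gamma_y\,\pi_y\qquad\text{and}\qquad\sft_{\partial w}=\sum_{y\in\mathcal Y}\gamma_y\,[\partial y].
\]
\end{lemma}

\begin{proof}
By unitriangularity, it suffices to prove that $\pi_w=\sum_{y\in\mathcal Y}n_y\sft_y$ and $[\partial w]=\sum_{y\in\mathcal Y}n_y\sft_{\partial y}$ with the same integers $n_y$.

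Let $y$ be any word, with segments $C_1,\dots,C_h$. Draw a rectangle with $y$ at the bottom and at the top, and with $w$ on a horizontal \emph{axis}. Place a diagram $D$ in the lower half, a diagram $D'$ in the upper half, and the idempotent for $T(A_i)$ or $T(C_j)$ on every segment. Let $G(D,D')$ be the identity coefficient of the result. By \eqref{eq:form}, the coefficient of $\sft_y$ in $\pi_w$ is the rank of $G$.

In each half, the strands connect the segments into \emph{blocks}. A block involves one edge of $\Gamma$, and occupies a disc whose \emph{sides} are its segments. Form the plane graph with a vertex for each block, an edge through each $A_i$, and a leg at each copy of each $C_j$.

\textbf{Step 1: The graph is a forest.} Suppose that $G(D,D')\neq0$. No component is a tree without legs. Such a tree would contribute a scalar factoring as $1\to T(A_i)\to1$, and this is zero.

Suppose that there is a cycle, and choose one with minimal interior. Some interval of the axis runs through the interior, from $A_i$ to $A_{i'}$. Since $A_{i+1}$ lies on a different edge of $\Gamma$, it belongs to another component, inside the cycle. That component has no legs and no cycles, which is a contradiction.

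The two copies of $C_j$ lie in one component, because the identity coefficient is nonzero. The components for $j$ and $j+1$ involve different edges of $\Gamma$. By planarity, the components for all $j$ are then distinct. So the graph consists of $h$ trees with two legs each.

Thicken the trees. The axis meets the strip between two consecutive trees only in intervals between consecutive segments of $w$. Each such interval joins different trees, so it crosses the strip. Shrink the strips to lines, called \emph{walls}, and make these vertical. We obtain a \emph{band picture}: the walls cut the rectangle into $h$ bands, and the axis is a simple arc from the left side to the right side. The walls cut it into \emph{pieces} labelled $A_1,\dots,A_k$, and the regions are the blocks. Each piece either crosses its band or returns to the wall from which it came. Conversely, the regions of any band picture give a forest as above.

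Call a band picture \emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A piece crossing band $j$ is labelled $C_j$ if it runs to the right, and $C_j^*$ otherwise.
\item A piece returning to the left (respectively right) wall of band $j$ is collapsible, has the same first arrow as $C_j$ (respectively $C_j^*$), and has length at most $2|C_j|$.
\item A returning piece nested inside another one is not longer than that one.
\end{enumerate}
The first and last pieces cross the outer bands. So admissible pictures exist only for $y\in\mathcal Y$.

\textbf{Step 2: Evaluation of the trees.} To \emph{plug} a collapsible side $P$ means to attach $\eta_P$ to it. We have $f\eta_P=\epsilon(f)\eta_P$ for $f\in\End(T(P))$. Hence $\eta_P$ transfers unambiguously, along isomorphisms with $\epsilon=1$, to any other idempotent defining $T(P)$, such as the rotated one.

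Define the \emph{weight} of a block as follows.
\begin{itemize}
\item Suppose that exactly two sides are non-collapsible, and that they are reverse to each other when read around the disc. Plug the other sides and take the identity coefficient.
\item Suppose that all sides are collapsible. Plug all but one longest side $P$, and take the coefficient of $\eta_P$.
\item In all other cases the weight is zero.
\end{itemize}
If there are two longest sides in the second case, plugging all the others gives an endomorphism $f$. Either choice then yields $\epsilon(f)$, since $\epsilon$ is invariant under rotation. So the weight is well defined. Let $\omega(D)$ be the product of the weights of the blocks of $D$. We claim that
\begin{equation}\label{eq:G}
G(D,D')=\begin{cases}\omega(D)\,\omega(D')&\text{if the blocks form an admissible band picture,}\\0&\text{otherwise.}\end{cases}
\end{equation}

By Step 1, we may assume that they form a band picture. The part enclosed by a returning piece $P$ is an element of $\Hom(1,T(P))$. Work outwards from the innermost pieces, using Lemma~\ref{lem:edge}(a) and (d). This element is zero unless all the pieces involved are collapsible and satisfy (iii). In that case it is $\eta_P$ times the weights of the enclosed blocks.

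What remains of band $j$ is an endomorphism of $T(C_j)$. It is a composite of maps between the indecomposable objects on the crossing pieces. Its identity coefficient vanishes unless all these maps are invertible. This forces (i). It also forces (ii), by Lemma~\ref{lem:edge}(c), its mirror image, and (iii). The identity coefficient of each map is then the weight of its block. For collapsible $C_j$, this uses that (ii) implies $|P|\leq|C_j|$. This proves \eqref{eq:G}.

By Lemma~\ref{lem:edge}(c) and (d), each region of an admissible picture carries a morphism of nonzero weight, and hence a diagram of nonzero weight. That diagram connects all sides of the region, since a component with all its sides plugged has value zero. Thus every half of an admissible picture comes from some $D$ with $\omega(D)\neq0$. By \eqref{eq:G}, the rank of $G$ equals that of the zero-one matrix recording which lower and upper halves form an admissible picture.

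\textbf{Step 3: Comparison with the derived word.} For $d=0$, the form \eqref{eq:form} for $T(z)$ in $\partial w$ is also a zero-one matrix. An entry is $1$ when the two diagrams compose to the identity without circles. Straightening the strands turns such a pair into a \emph{meander}; compare \cite{DGG,Ka}. It has vertical lines labelled by the letters of $z$, and its axis is a simple arc which reads $\partial w$. A line crossed from right to left is read as the reverse letter. We match meanders with admissible band pictures.

Given an admissible picture, label the walls by the gap letters of $\partial y$, and add vertical lines for the other letters of $\partial y$. Let crossing pieces run straight across their bands. Let a returning piece $P$ cross the lines spelling $o(P)$ and come back. These lines are the ones next to its wall by (ii), and (iii) allows us to keep the axis simple. By (i) and (ii), the axis now reads $\partial w$.

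Conversely, take a meander for $\partial w$ and any $z$. Declare the lines with gap letters to be the walls. The axis can change direction only at a turn of $\partial w$. So each piece either runs straight across its band, or is collapsible and turns back at its midpoint. Every band is crossed from left to right at least once. Hence $z=\partial y$ for a unique $y\in\mathcal Y$.

Condition (i) holds because a segment is determined by $\iota$ and the adjacent gap letters. For a returning piece $P$, the wall determines the first arrow, and $o(P)$ is a prefix of $o(C_j)$ or of $o(C_j^*)$. This gives (ii). A nested piece cannot cross more lines than the piece enclosing it, which gives (iii).

Finally, the correspondence can be carried out on each half separately. In one direction we erase lines. In the other, the new lines inside a block are forced. The two $\alpha$-points, if present, are joined to each other, and each point $\lambda(x,\sigma)^*$ is joined to the next point $\lambda(x,\sigma)$ around the boundary of the block. So the two zero-one matrices agree up to zero rows and columns, and their ranks are equal.
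\end{proof}

\begin{theorem}[The multiplication rule]\label{thm:rule}
Let $w=w^-x$ be a nonempty word. Then
\begin{equation}\label{eq:rule}
\sft_{w^-}[x]=\sft_w+\sum_{w=uY^{(k)}}\ \sum_{0\leq j<k}\mu_{\ell(Y)}(k,j)\,\sft_{uY^{(j)}},
\end{equation}
where the first sum is over the terminal runs of $w$.
\end{theorem}

By Lemma~\ref{lem:transfer}, this computes $\pb_w$ modulo $I$ for every $w\in J_1$.

\begin{proof}
We use induction on complexity, for all $(\Gamma,d)$ at once. For one segment, the rule is Lemma~\ref{lem:char}. Otherwise write $w=ue^{(n)}$ with last segment $e^{(n)}$, and put $w_j=ue^{(j)}$ for $0\leq j\leq n$.

By induction, the rule holds for all prefixes of $\partial w$. Call a letter $z$ \emph{inert} if $zz^*$ does not occur in $\partial w$. Examples are the letters $\alpha(A)$ and $\lambda(y,\sigma)^*$, and the gap letters $g(y,e)$ when $1\notin\St(e)$. A prefix ending with an inert letter has no terminal run with $k\geq3$. Since $\mu_2(k,j)=0$ for $k\leq2$, the rule for such a prefix has no lower terms.

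\textbf{Step 1: Separating the last segment.} Consider the words $u'$ which have the same first segment as $u$ and for which $u'e$ has last segment $e$. On the span of the corresponding $\pi_{u'}$, define an injective linear map by $\theta(\pi_{u'})=[\partial(u'e)]$. For $j\geq1$, Lemma~\ref{lem:reduction} gives an element $f_j$ of this span with
\begin{equation}\label{eq:f}
\sft_{w_j}=f_j\,\sft_{e^{(j)}}\qquad\text{and}\qquad\sft_{\partial w_j}=\theta(f_j)\,[o(e^{(j)})].
\end{equation}
The second equation determines $f_j$. Put $f_0=\sft_u$, and let $g$ be the last letter of $\partial w_1$. We claim that
\begin{equation}\label{eq:f0}
\theta(f_0)=\sft_{(\partial w_1)^-}[g].
\end{equation}
If $u$ is one segment, both sides equal $[\partial w_1]$, as this word has no turns. Otherwise $\partial w_1=(\partial u)\,r\,g$, where $r$ consists of inert letters and depends only on the last segment of $u$. Lemma~\ref{lem:reduction} gives $\theta(f_0)=\sft_{\partial u}[r][g]$, and \eqref{eq:f0} follows.

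\textbf{Step 2: Non-Steinberg steps.} If $j\geq1$ and $j\notin\St(e)$, then $f_j=f_{j-1}$. For $j\geq2$, this holds because $o(e^{(j)})=o(e^{(j-1)})$. For $j=1$, it follows from \eqref{eq:f0}, since $g$ is inert.

\textbf{Step 3: The long atoms.} We claim that
\begin{equation}\label{eq:long}
f_{n-1}\sft_{e^{(n)}}=\sft_w+(\text{the terms of \eqref{eq:rule} with $Y$ long}).
\end{equation}
If $n\notin\St(e)$, there are no such terms, because long atoms are sharp. The claim is then Step 2.

If $n\in\St(e)$, let $z$ be the last letter of $\partial w$. By \eqref{eq:f} or \eqref{eq:f0},
\[
\theta(f_{n-1})[o(e^{(n)})]=\sft_{(\partial w)^-}[z].
\]
Expand the right side by the rule for $\partial w$. Its lower terms have $j\geq1$ and $j\equiv k\pmod2$. By Lemma~\ref{lem:dictionary}(b), they are indexed by the derived words of the lower terms in \eqref{eq:long}, and those words have the same first and last segments as $w$. Lemma~\ref{lem:reduction} now gives \eqref{eq:long}.

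\textbf{Step 4: Conclusion.} The rule for one edge gives
\[
\sft_{w^-}[x]=f_{n-1}\sft_{e^{(n)}}+\sum_{j<n}\mu_{\ell(e)}(n,j)\,f_{n-1}\sft_{e^{(j)}}.
\]
If $\mu_{\ell(e)}(n,j)\neq0$, no Steinberg number lies strictly between $j$ and $n$, by Lemma~\ref{lem:edge}(b). So $f_{n-1}=f_j$ by Step 2, and $f_{n-1}\sft_{e^{(j)}}=\sft_{w_j}$. Together with \eqref{eq:long}, this is \eqref{eq:rule}.
\end{proof}

\subsection{The $p$-cells inside the subregular cell}

We first decide which prefixes can be lost under right multiplication.

\begin{lemma}\label{lem:prefix}
\leavevmode
\begin{enumerate}
\item If $w$ is not right closed, then $w\sim_Rw^-$.
\item If $r$ is a right closed prefix of $u$ and $u\leq_Ry$, then $r$ is a prefix of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every word is $\geq_R$ each of its prefixes. Let $w=uY^{(n)}$ be a terminal run which is not good. By Lemma~\ref{lem:edge}(b), there are $j<n<k$ with $\mu_{\ell(Y)}(k,j)\neq0$. Theorem~\ref{thm:rule} for $uY^{(k)}$ gives
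\[
w\leq_R(uY^{(k)})^-\leq_RuY^{(j)}\leq_Rw^-.
\]

(b) It suffices to show that a right closed proper prefix $r$ of $w$ is a prefix of every lower term $y=uY^{(j)}$ in \eqref{eq:rule}. We use induction on the complexity of $w$.

Suppose that $Y$ is an arrow. If $r$ is longer than $u$, then $r=uY^{(n)}$ with $n\in\St(Y)$ and $n<k$. So $j\geq n$ by Lemma~\ref{lem:edge}(b).

Suppose that $Y$ is long. Then $j\geq1$, so $y$ contains the first segment of $w$. We may thus assume that $r$ has at least two segments. Now $r$, $y$ and $w$ are right sharp, and on the right sharp prefixes of $w$ the map $\partial$ preserves the strict prefix order. By Lemma~\ref{lem:dictionary}, the word $\partial r$ is right closed and $\partial y$ is a lower term for $\partial w$. By induction $\partial r$ is a prefix of $\partial y$, so $r$ is a prefix of $y$.
\end{proof}

For a nonempty core $c$, put $c^\dagger=(x^*)^{(n)}$ if $c=x^{(n)}$ is one segment, and $c^\dagger=c^*$ otherwise. This is again a core, and $c^*\in\{c,c^\dagger\}$. For a vertex $s$, let $V_s$ be the set of vertices from which $s$ can be reached along arrows with $d\neq0$. It contains $s$.

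An \emph{occurrence} of a nonempty core $c$ in a word is a factor equal to $c$ or $c^\dagger$. An occurrence of the core $1_s$ is a visit to a vertex of $V_s$.

\begin{lemma}\label{lem:first}
If a core $c$ occurs in $w$, then the shortest prefix $r$ of $w$ in which it occurs is right closed.
\end{lemma}

\begin{proof}
Let $c=1_s$, and assume that $r$ is nonempty. Its last arrow $x$ enters $V_s$ from outside, so $d(x)=0$. Its last vertex has not been visited before, so all its terminal runs have $k=1$. They are therefore good.

Now let $c$ be nonempty. We may assume that $r$ ends with $c$. Suppose that $r=uY^{(k)}$ is a terminal run which is not good. As $c$ is right closed, it is a proper suffix of $Y^{(k)}$. In particular $k\geq2$, since otherwise $Y$ would be long and the run good.

Let $Q$ consist of the last $2\lfloor k/2\rfloor$ factors of $Y^{(k)}$, so that $Q^*=Q$. If $c$ were a proper suffix of $Q$, then $c^*$ would be a proper prefix of $Q$, giving an earlier occurrence. Hence $k$ is odd and $Q$ is a terminal run of $c$. Thus $k-1$ is an even Steinberg number, which forces $Y$ to be an arrow. Then $c=Q$, and $Y^{(k)}$ begins with $c^\dagger$. This is again an earlier occurrence.
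\end{proof}

Let $\rho(w)$ be the longest right closed prefix of $w$, and let $\kappa(w)$ be the longest left closed suffix of $\rho(w)$. We now return to Convention~\ref{conv:J1}. The arrows with $d\neq0$ then form the graph $\Gamma_p$ of the introduction.

\begin{theorem}[The subregular $p$-cells]\label{thm:cells}
Let $u,w\in J_1$.
\begin{enumerate}
\item We have $u\leq_R^pw$ if and only if $\rho(u)$ is a prefix of $w$. In particular, $u\sim_R^pw$ if and only if $\rho(u)=\rho(w)$. The left order is obtained by inversion.
\item The word $\kappa(u)$ is a core, and $u\leq_J^pw$ if and only if $\kappa(u)$ occurs in $w$.
\item The two-sided $p$-cells in $J_1$ correspond bijectively to the strongly connected components of $\Gamma_p$ together with the sets $\{c,c^\dagger\}$ of nonempty cores in $J_1$. Exactly those of the first kind contain the longest element of a parabolic subgroup.
\end{enumerate}
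\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may work in $\cT$. Part (a) follows from Lemma~\ref{lem:prefix}.

Put $c=\kappa(u)$. Then $u\sim_R\rho(u)\sim_Lc$. By Lemma~\ref{lem:dictionary}(c), the zigzag in any terminal run of $\rho(u)$ is left closed or is a single arrow. If $c$ is nonempty, it therefore contains all these zigzags. So the terminal runs of $c$ are those of $\rho(u)$, and $c$ is a core.

If $c\leq_Jw$, then $c$ occurs in $w$. Indeed, the property of containing an occurrence of $c$ is preserved by right multiplication, by Lemmas~\ref{lem:first} and~\ref{lem:prefix}(b). It is invariant under reversal, so it is also preserved by left multiplication.

For the converse, note that a word is $\geq_J$ each of its factors. If $x\colon t\to s$ has $d(x)\neq0$, then $1_t$ is a summand of $xx^*$, so $1_s\leq_J1_t$. This settles the case of empty $c$.

For nonempty $c$ we need $c\sim_Jc^\dagger$. Since $T(c)$ is a summand of $T(c)T(c)^*T(c)$, and likewise for $c^*$, we have $c\sim_Jc^*$. The remaining case is $c=x^{(n)}$ with $n$ even. Then $n+1$ is not a Steinberg number, and Lemma~\ref{lem:prefix}(a) gives $c\sim_Rx^{(n+1)}\sim_Lc^\dagger$. This proves (b).

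Part (c) follows, since the only longest elements of parabolic subgroups in $J_1$ are the simple reflections.
\end{proof}

To apply the theorem, we need the values of $\ell$. If $3\leq m_{st}<\infty$, the recursion for $[n]_x$ gives
\begin{equation}\label{eq:ell}
\ell(s\to t)=\begin{cases}2&\text{if }a_{st}=-p,\\3&\text{if }m_{st}=6\text{ and }p=2,\\m_{st}&\text{otherwise.}\end{cases}
\end{equation}
In each case $m_{st}-1$ is a Steinberg number. If $m_{st}=\infty$, then $\ell$ is still finite, because the recursion over $\mathbb F_p$ is periodic.

\begin{theorem}[Splitting, finiteness and Property A]\label{thm:criteria}
\leavevmode
\begin{enumerate}
\item The cell $J_1$ is one two-sided $p$-cell if and only if all $m_{st}$ are finite, $p\neq2$ when some $m_{st}=4$, and $p\neq2,3$ when some $m_{st}=6$.
\item It contains finitely many two-sided $p$-cells if and only if all $m_{st}$ are finite and $J_1$ contains no sharp word.
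\item Property A fails in $J_1$ if and only if some strongly connected component of $\Gamma_p$ contains $s\neq t$ with $p\mid a_{st}$ and $p\nmid a_{ts}$. This never happens for a symmetrisable Cartan matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). An edge with $m_{st}=\infty$ carries infinitely many cores $x^{(\sigma)}$. So assume that all $m_{st}$ are finite. If $J_1$ has no sharp word, its cores have at most one segment, and there are finitely many of them.

Otherwise let $Y$ be a shortest sharp word in $J_1$. No proper factor of $Y$ is a long atom, so $Y$ is a core and an atom. An end segment of $Y$ on an edge $\{s,t\}$ has Steinberg length $\sigma<m_{st}-1$, whence $2\sigma<m_{st}-1$. Thus all $Y^{(k)}$ lie in $J_1$. Infinitely many of them are cores, by Lemma~\ref{lem:dictionary}(c).

(a) Under the stated conditions, \eqref{eq:ell} shows that $\Gamma_p$ is strongly connected and that $J_1$ has no nonempty core. Conversely, infinite edges are covered by (b). If $m_{st}=6$ and $p=2$, then $sts$ is a nonempty core.

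In the remaining cases there is an arrow $x\colon s\to t$ with $a_{st}=-p$ and $m_{st}\in\{4,6\}$. If $\Gamma_p$ is not strongly connected, we are done. Otherwise let $U$ be a shortest path from $s$ to $t$ in $\Gamma_p$. Then $x^*Ux^*xU^*x$ is a sharp word in $J_1$, and (b) applies.

(c) Let $s,t$ be as stated, and let $x$ be the arrow $s\to t$. Then $\rho(x)=x$ and $\kappa(x)=1_t$. So $s<_R^pst$ strictly, although $s\sim_J^pst$.

Now assume that there are no such $s,t$, but that Property A fails. By Theorem~\ref{thm:cells}(a), there is a nonempty right closed word $w$ with $w^-\sim_Jw$. Then $c=\kappa(w)$ occurs in $w^-$. Let $z$ be the suffix of $w$ which starts with the last occurrence of $c$ in $w^-$. Then $|z|>|c|$, so $z$ is not left closed. But $z^-$ is left closed, by the mirror image of Lemma~\ref{lem:first}. Hence a terminal run of $z^*$ which is not good must be the whole of $z^*$.

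Thus $z$ is a zigzag of an atom. It extends to a terminal run of $w$, which is good. The zigzag of this run is longer than $c$, so it is not left closed. By Lemma~\ref{lem:dictionary}(c), the word $z$ is a single arrow $x\colon s\to t$ with $d(x)=0\neq d(x^*)$. Then $c=1_t$, and $s\in V_t$ by the choice of $z$. So $s$ and $t$ lie in one strongly connected component, a contradiction.

Finally, for $s,t$ as stated, the arrow $t\to s$ lies on a cycle of $\Gamma_p$. For a symmetrisable matrix, the products of the Cartan entries around a cycle in the two directions are equal. This contradicts $p\mid a_{st}$.
\end{proof}

\section{The submaximal cell in simply laced type}

Let $m_{st}=3$, and suppose that $L(w)$ contains exactly one of $s,t$. The left star operation sends $w$ to the unique element ${}^\star w\in\{sw,tw\}$ with the same property. It preserves left KL cells \cite{KL}. If it is defined for both $y$ and $w$, then
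\begin{equation}\label{eq:star}
\pmk_{y,w}=\pmk_{{}^\star y,{}^\star w}
\end{equation}
by \cite[Corollary 4.7]{J1}. For finite $W$ it commutes with $w\mapsto ww_0$, since $L(ww_0)=S\setminus L(w)$.

Types $A$ and $D$ of the next theorem are in \cite[Section 4]{MRT}. The proof below arranges the star operation argument used there so that the shape of the diagram plays no role.

\begin{theorem}[The submaximal $p$-cell]\label{thm:submax}
Let $W$ be of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, and let $p$ be any prime. Then $\pb_w=b_w$ for all $w\in w_0J_1$. The set $w_0J_1$ is a two-sided $p$-cell, and its left and right $p$-cells are its KL cells.
\end{theorem}

\begin{proof}
Note that $w_0J_1=J_1w_0$. Let $u\in J_1$ and $z\in W$ with $\pmk_{zw_0,uw_0}\neq0$. We show that $z=u$, by induction on the length of $z$. We have $z\geq u$ in the Bruhat order and $L(z)\subseteq L(u)$. So $L(z)=L(u)=\{s\}$ for some $s$. If $z=s$, then $u=z$.

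Otherwise choose $t\in L(sz)$. It does not commute with $s$, since $t\notin L(z)$. So $m_{st}=3$. The star operation for $s,t$ sends $z$ to $sz$, and $u$ to an element of $J_1$. By \eqref{eq:star} and induction, ${}^\star z={}^\star u$. Hence $z=u$.

Multiplication by $w_0$ reverses the KL cell order \cite{KL}. So the $b_w$ with $w\in w_0J_1\cup\{w_0\}$ span a two-sided ideal. All of them are $p$-canonical basis elements, by the above and by descent sets for $w_0$. Both kinds of preorder are generated by multiplication with the $b_s$, so they agree on this set, and no chain leaves it.
\end{proof}

\section{The finite and affine types, and a counterexample}

\subsection{Trees with one multiple edge}

In simply laced type, $J_1$ never splits, by Theorem~\ref{thm:criteria}(a). Now let the Coxeter graph be a tree with one edge $\{s,t\}$ of label $4$ or $6$, and all other labels $3$. A word of $J_1$ has at most one segment on that edge, so there are no sharp words. By Theorem~\ref{thm:cells}, the cell $J_1$ splits only in the following cases, each time into two $p$-cells.
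\begin{enumerate}
\item If $a_{st}=-p$, one $p$-cell consists of the shortest paths that stay on the side of the edge containing $s$.
\item If $m_{st}=6$ and $p=2$, one $p$-cell consists of all shortest paths in the tree. The other consists of the elements containing $sts$ or $tst$.
\end{enumerate}
This recovers the subregular $p$-cells of \cite{MRT} without a computer. It also covers all affine Cartan matrices with Weyl group $\widetilde B_n$, $\widetilde F_4$ or $\widetilde G_2$.

\subsection{The remaining affine types}

For the Weyl group $\widetilde A_1$, the nonempty cores are the Steinberg words $x^{(\sigma)}$ whose reverse is also Steinberg.

For $\widetilde C_n$ with $n\geq2$, number the vertices $0,\dots,n$. Only $p=2$ is of interest. The strongly connected components $\{0\}$, $\{1,\dots,n-1\}$ and $\{n\}$ give three $2$-cells. Call the end $0$ \emph{active} if $a_{10}=-2$, and the end $n$ active if $a_{n-1,n}=-2$. A sharp word of $J_1$ begins and ends at active ends. So there are no further cells if neither end is active.

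If both ends are active, put $Y=s_0s_1\cdots s_n$. If only one is, say $0$, put $Y=s_0s_1\cdots s_n\cdots s_1s_0$. The sharp words of $J_1$ are the zigzags of $Y$ and $Y^*$. Hence the other $2$-cells form an infinite chain, with cores
\[
Y,\quad Y^{(3)},\quad Y^{(7)},\quad Y^{(15)},\quad\dots
\]

\subsection{Failure of Property A}

Take $p=2$ and the Cartan matrix
\[
\begin{pmatrix}2&-2&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}.
\]
The graph $\Gamma_2$ is strongly connected, while $a_{12}$ is even and $a_{21}$ is odd. By the proof of Theorem~\ref{thm:criteria}(c), the elements $s_1$ and $s_1s_2$ lie in one two-sided $2$-cell, and their right $2$-cells are distinct and comparable. So Jensen's theorem \cite{J2} does not extend to all Kac--Moody types.

\end{document}
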